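# Exact spectra from finitely many periodic orbits in a mixed phase space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every trace $\mathrm{tr}\,F^n$ of the Floquet operator of the kicked top equals a finite sum of contributions from real and complex periodic orbits, each being the Borel sum of its semiclassical series. The identity is exact for every quantum number $j$ and every nonzero torsion strength, whether the motion is nearly integrable, mixed, or chaotic. It also holds at bifurcations of any codimension. The proof rests on two properties of the classical map: its complex periodic points are always isolated, and its steepest-descent flow can reach only finitely many of them from the real phase space. Suitably rearranged, the series converge. They give all quasienergies with an error that decays as a stretched exponential in the order of the expansion.

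---

Gutzwiller's trace formula [1] expresses quantum spectra through classical periodic orbits. For a driven system with one degree of freedom and Floquet operator $F$ it reads [2]

$$
\mathrm{tr}\,F^n\simeq\sum_P \frac{e^{iS_P/\hbar-i\pi\nu_P/2}}{|2-\mathrm{tr}\,M_P|^{1/2}} .\tag{1}
$$

Here $P$ runs over the fixed points of the $n$-step map, with action $S_P$, Maslov index $\nu_P$, and linearized map $M_P$.

In a mixed phase space the terms of (1) diverge at bifurcations, where they must be combined into diffraction integrals [3]. Complex "ghost" orbits contribute as well [4]. With these ingredients Schomerus and Haake [5] computed the quasienergies of a kicked top for $j=1,2,3$ to within a few percent of the mean spacing. Later work treated further bifurcation scenarios [6] and extracted levels of other mixed systems by harmonic inversion [7]. These methods work to leading order in $\hbar$, and their accuracy is assessed numerically.

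The idea that complex classical paths give an exact description goes back to Balian and Bloch [8]. For hyperbolic perturbed cat maps, Boasman and Keating [9] found exact integrals for the traces and, for $n=1$, recovered the complex orbits by Borel resummation. Song [10] proposed a formal sum over all complex periodic orbits, leaving its Borel summability open. Related decompositions have been worked out for an integrable model [11] and are conjectured for heat kernels [12]. The underlying method of steepest-descent cycles, or thimbles, is rigorous for polynomial phases that are well behaved at infinity [13]; see also [14].

Those theorems do not cover the kicked top. Its action is transcendental and multivalued, so a thimble might escape to infinity or meet an unending sequence of ghosts. The present Letter shows that neither happens. We know of no previous proof of such an exact finite orbit sum for a smooth map with a mixed phase space.

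We put $N=2j+1=1/\hbar$ and let $F$ be a product of rotations and torsions of an angular momentum $\mathbf J$. Turning every torsion axis into the $z$-axis, we may write

$$
\mathrm{tr}\,F^n=\mathrm{tr}\Big(e^{-ik_dJ_z^2/N}\hat W_d\cdots e^{-ik_1J_z^2/N}\hat W_1\Big),\qquad
W_l=\begin{pmatrix}\alpha_l&\beta_l\\-\bar\beta_l&\bar\alpha_l\end{pmatrix},\tag{2}
$$

where $\hat W_l$ represents $W_l\in SU(2)$ and indices are taken modulo $d$. Our only assumptions are that the $k_l$ are real and nonzero and that $\alpha_l\beta_l\neq0$, i.e., that successive torsion axes are not parallel. The top of Ref. [5] meets them for every $k\ne0$, with $d=2n$.

The classical $n$-step map acts on the sphere $\mathbf X^2=1$. For $l=1,\dots,d$ it applies the rotation $W_l$ and then a rotation about the $z$-axis by $k_lz_l$, where $z_l$ is the current $z$-component. We allow $\mathbf X$ to be complex. The letters $c,C$ denote positive constants that may depend on the top and on $n$, but not on $j$.

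In Eqs. (6) and (7) we shall define an action $S$ and a holomorphic volume form $\omega$ on a complex manifold of dimension $d$. The stationary points of $S$ are the fixed points $P$ of the $n$-step map. Our first result is:

**(i)** *All these points, real or complex, are isolated.*

Each $P$ therefore has a finite multiplicity $\mu$, and the local theory of Refs. [15–17] applies. Near $P$ the level set $S=S_P+t$ carries $\mu$ independent $(d-1)$-cycles that shrink to $P$ as $t\to0$. The integrals of $\omega/dS$ over these vanishing cycles form a vector

$$
\mathbf B_P(t)=t^{L}\,\mathbf f(t),\qquad \mathbf f(t)=\sum_{r\ge0}\mathbf f_r\,t^r .\tag{3}
$$

The series converges near $t=0$, and the constant matrix $L$ has rational eigenvalues in $(-1,0]$. Termwise Laplace transformation gives the saddle-point series $\sum_r\Gamma(L+r+1)(-iN)^{-L-r-1}\mathbf f_r$. Thus $\mathbf B_P$ is the Borel transform of the semiclassical expansion at $P$. We shall prove three further statements.

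**(ii)** *For all but finitely many directions $\vartheta\in(\pi/6,5\pi/6)$ there are finitely many points $P$, all with $\mathrm{Im}\,S_P\ge0$, and integer vectors $\mathbf m_P$, all independent of $j$, such that for every $j$*

$$
\mathrm{tr}\,F^n=\kappa N^{d/2}\sum_P e^{iNS_P}\int_0^{\infty e^{i\vartheta}}\mathbf m_P\cdot\mathbf B_P(t)\,e^{iNt}\,dt ,\qquad \kappa=\prod_l(4\pi ik_l)^{-1/2}.\tag{4}
$$

*Each $\mathbf B_P$ occurring here continues analytically to a sector about the ray of integration, where $|\mathbf B_P(t)|\le Ce^{C\sqrt{|t|}}$ for $|t|\geq1$.*

**(iii)** *Every real $P$ with $\mathrm{tr}\,M_P\ne2$ occurs exactly once, and its leading term is the one in (1).*

**(iv)** *The integrals in (4) have convergent expansions whose $r$th terms involve only $\mathbf f_0,\dots,\mathbf f_r$. Truncation at order $r$ gives all quasienergies with error at most $C_j\exp(-c_jr^{\,s_j})$, where $C_j,c_j,s_j>0$.*

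We begin with an exact integral for the trace. A Gaussian integration turns each torsion into a rotation, as is familiar from the Hubbard–Stratonovich treatment of spins [18]:

$$
e^{-ikJ_z^2/N}=\Big(\frac{N}{4\pi ik}\Big)^{1/2}\int da\;e^{iNa^2/4k-iaJ_z}.
$$

Let $g_l=e^{-ia_l\sigma_z/2}W_l\cdots e^{-ia_1\sigma_z/2}W_1$, and let $\lambda^{\pm1}$ be the eigenvalues of $g=g_d$. Weyl's character formula gives

$$
\mathrm{tr}\,F^n=\kappa N^{d/2}\int d^da\;e^{iN\sum_l a_l^2/4k_l}\;\frac{\lambda^N-\lambda^{-N}}{\lambda-\lambda^{-1}} .\tag{5}
$$

The two terms belong to the two eigenvectors of $g$. We therefore work on the set $\mathcal M$ of pairs $(a,\psi)$ with $a\in\mathbb C^d$ and $g\psi=\lambda\psi$, the spinor $\psi\neq0$ being taken up to a factor. On $\mathcal M$ we define

$$
S=\sum_l\frac{a_l^2}{4k_l}+\phi,\qquad \lambda=e^{i\phi},\qquad h=\mathrm{Im}\,S .\tag{6}
$$

Although $S$ is defined only modulo $2\pi$, both $h$ and $e^{iNS}$ are single valued. With $b=\mathrm{Im}\,a$, the norm of $g$ gives $|\mathrm{Im}\,\phi|\le\frac12\sum_l|b_l|$.

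Let $\zeta_l$ be the ratio of the lower to the upper component of $g_l\psi$, and let $\eta_l$ be that ratio just before the $l$th kick. Then

$$
\eta_l=\frac{\bar\alpha_l\zeta_{l-1}-\bar\beta_l}{\alpha_l+\beta_l\zeta_{l-1}},\qquad
\zeta_l=e^{ia_l}\eta_l,\qquad
\lambda=\prod_le^{-ia_l/2}(\alpha_l+\beta_l\zeta_{l-1}).
$$

We call $0$ and $\infty$ the poles, and call a kick polar if $\zeta_l=\eta_l$ is a pole. Since $\alpha_l\beta_l\ne0$, the points $\zeta_{l-1}$ and $\eta_l$ cannot both be near poles. In particular, polar kicks are never adjacent.

It follows that $\mathcal M$ is a smooth closed submanifold of $\mathbb C^d\times(\mathbb{CP}^1)^d$. Local coordinates are $a_l$ for each polar kick and $\zeta_l$ for each other kick. We give $\mathcal M$ the metric induced by the flat and round metrics, and write $|\nabla S|$ for the norm of $dS$.

The rational function

$$
q_l(\zeta_l)=\frac{d\ln\eta_{l+1}}{d\ln\zeta_l}=\frac{\zeta_l}{(\alpha_{l+1}+\beta_{l+1}\zeta_l)(\bar\alpha_{l+1}\zeta_l-\bar\beta_{l+1})}
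$$

has degree two. It vanishes exactly when $\zeta_l$ is a pole, and is infinite exactly when $\eta_{l+1}$ is one. From $i\,da_l=d\ln\zeta_l-q_{l-1}\,d\ln\zeta_{l-1}$ and $\prod_lq_l=\lambda^{-2}$ we obtain

$$
\omega\equiv\frac{d^da}{\lambda-\lambda^{-1}}=\frac{1}{i^d\lambda}\,\frac{d\zeta_1}{\zeta_1}\wedge\dots\wedge\frac{d\zeta_d}{\zeta_d}.\tag{7}
$$

When both $\zeta_l$ and $\eta_l$ lie within a small fixed distance of the poles, the $l$th factor may be replaced by $i\,da_l$, because the preceding factor is retained. Otherwise $\zeta_l$ is at least $ce^{-|b_l|}$ away from the poles. Hence $\omega$ is holomorphic, vanishes nowhere, and obeys $|\omega|\le Ce^{C|a|}$.

For the contour in (5) we take

$$
a_l=\xi_l+i\theta(|\xi|)\,\mathrm{sgn}(k_l)\,\xi_l+\epsilon_l,\qquad \xi\in\mathbb R^d .
$$

The smooth function $\theta$ rises from $0$ to $1$ between two large radii, and $\epsilon\in\mathbb C^d$ is small. This choice is legitimate because the integrand of (5) is a Gaussian times a finite sum of exponentials.

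By Sard's theorem, for almost every $\epsilon$ the contour lifts to a smooth oriented submanifold $\mathcal C\subset\mathcal M$, on which $\lambda^2=1$ holds only on a null set. Then

$$
\mathrm{tr}\,F^n=\kappa N^{d/2}\int_{\mathcal C}e^{iNS}\omega,\qquad
h\ge-C|\epsilon|\ \text{ and }\ h\ge c|a|^2-C\ \text{ on }\mathcal C .\tag{8}
$$

The part $\mathcal C_R$ with $|\xi|\le R$ has volume $O(R^d)$. Indeed, the pieces above distant unit cubes belong, after translation, to a single bounded subanalytic family with parameters $e^{ia_l}$. Members of such a family have uniformly bounded volumes [19].

To identify the stationary points we impose $g\psi=\lambda\psi$ with a row vector $\tilde\psi$ of Lagrange multipliers and vary $S-i\tilde\psi(e^{-i\phi}g-1)\psi$. This gives

$$
\tilde\psi g=\lambda\tilde\psi,\qquad \tilde\psi\psi=1,\qquad a_l=k_l\,\tilde\psi g_l^{-1}\sigma_zg_l\psi .
$$

The constraints are independent. A dependence would mean $\tilde\psi\psi=\tilde\psi g_l^{-1}\sigma_zg_l\psi=0$ for all $l$ with $\tilde\psi\neq0$, and would make every kick polar.

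Writing $\psi\tilde\psi=\frac12(1+\mathbf X\cdot\boldsymbol\sigma)$, we find that $\mathbf X^2=1$, that the rotation $g$ leaves $\mathbf X$ fixed, and that $a_l=k_lz_l$. The stationary points thus correspond one to one to the complex fixed points of the $n$-step map.

We next examine $S$ at large $|a|$. The field $v_l=i\zeta_l\,\partial/\partial\zeta_l$ changes $a_l$ at unit rate and $a_{l+1}$ at rate $-q_l$. It changes $\phi$ at rate

$$
-\frac{1-q_l}2+\frac{\beta_{l+1}\zeta_l}{\alpha_{l+1}+\beta_{l+1}\zeta_l}=O(1+|q_l|).
$$

Its length is also $O(1+|q_l|)$. Applying $dS$ to $v_l$ therefore yields

$$
\Big|\frac{a_l}{k_l}-q_l\frac{a_{l+1}}{k_{l+1}}\Big|\le C\,(1+|q_l|)\,(1+|\nabla S|),\tag{9}
$$

which extends by continuity to $q_l=\infty$ after division by $1+|q_l|$.

Statement (i) follows from this inequality. Since $\zeta_l=e^{ia_l}\eta_l$, one of $\zeta_l,\eta_l$ lies within $Ce^{-|b_l|/2}$ of a pole. For large $|b_l|$, either $q_l$ or $1/q_{l-1}$ is then $O(e^{-|b_l|/2})$. At a stationary point (9) gives $|b_l|\le|a_l|\le C+Ce^{-|b_l|/2}|a|$, and hence $|b|\le C\ln(2+|a|)$.

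Consequently $\exp(-\sum_la_l^2)$ tends to zero at infinity on the stationary set. By the maximum principle it is constant on each irreducible component of that set. The component is thus compact, so that $a$ is constant on it.

Given $a$, the vector $\mathbf X$ between two successive kicks has prescribed projections on two nonparallel real axes. Together with $\mathbf X^2=1$ this leaves at most two points, and (i) is proved.

Our main estimate says that it is costly to travel to large $|a|$. Call $\int|\nabla S|\,ds$ the cost of a curve in $\mathcal M$, and let $\|a\|=\max_l|a_l|$. We claim that for large $R$,

$$
\text{every curve in }\|a\|\le R+1\text{ from }\|a\|=R\text{ to }\|a\|=R+1\text{ has cost at least }cR.\tag{10}
$$

Suppose instead that there is a sequence of such curves with $R\to\infty$ and cost $o(R)$. Among the accumulation points of $a/R$ on these curves, choose one, $\hat a$, with the largest number of nonzero components. Let $I\ne\emptyset$ be the set of their indices.

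Passing to a subsequence, we mark a point on each curve such that $a/R\to\hat a$ at the marked points. Fix a small $\rho<\min_{l\in I}|\hat a_l|$, and consider the maximal arc through the marked point on which $\|a/R-\hat a\|\le\rho$.

Wherever $|\nabla S|\le\rho R$ on this arc, (9) gives

$$
|\hat a_l/k_l-q_l\hat a_{l+1}/k_{l+1}|\le C\rho\,(1+|q_l|)
$$

for all $l$. For $l\in I$ this puts $q_l$ close to a definite nonzero, possibly infinite, value, and $q_{l-1}$ close to a definite finite value. Each of $\zeta_l$ and $\eta_l$ is then close to one of at most two points, none of which is a pole. So $a_l=-i\ln(\zeta_l/\eta_l)$ lies, modulo $2\pi$, in one of at most four discs. Their radii are below $1/32$ if $\rho$ is small enough.

To move by $1/2$, the variable $a_l$ must cover a length of at least $1/4$ outside these discs. That would cost at least $\rho R/4$. For large $R$, therefore, every $a_l$ with $l\in I$ changes by less than $1/2$ along the arc.

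The arc could then end before the curve does only if a component outside $I$ reached modulus $\rho R$. If this happened infinitely often, there would be an accumulation point with more nonzero components than $\hat a$. Hence the arc is eventually the whole curve. But the component that ends with modulus $R+1$ must belong to $I$, and it has changed by at least $1$. This contradiction proves (10).

We use (10) through a distance of the type introduced by Agmon [20]. Let $D$ at a point of $\mathcal M$ be the infimum, over all curves ending there, of the cost plus the initial value of $|a|^2$. Summing (10) over successive shells gives

$$
c|a|^2-C\le D\le|a|^2 .\tag{11}
$$

Along any curve, $D$ changes by at most the cost.

Now let $Y$ be the gradient field of $\mathrm{Re}(e^{-i\vartheta}S)$. Along its flow $S$ moves on a straight line in the direction $e^{i\vartheta}$. The height $h$ grows at the rate $\sin\vartheta\,|\nabla S|^2\ge\frac12|\nabla S|^2$, while $D$ grows at most at the rate $|\nabla S|^2$. For $K\ge2$ the flow therefore cannot leave any of the regions

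$$
\Omega_p=\{D\le Kh+p\}.
$$

By (8) and (11) we can fix $K$ and $p_0$ such that $\mathcal C\subset\Omega_{p_0}$ for all $|\epsilon|\le1$. We put $\Omega=\Omega_{p_0+1}$ and obtain

$$
h\ge c|a|^2-C\quad\text{throughout }\Omega .\tag{12}
$$

In particular, the part of $\Omega$ below any given height is compact.

At great heights we replace $Y$ by a field whose derivatives are under control. Consider

$$
\mathcal U=\{h\ge c_1|a|^2,\ h\ge H\},
$$

with $c_1$ small and $H$ large. Since $h\le C|b|(1+|a|)$, in $\mathcal U$ the modulus $|a|$ is large and $|b|\ge c_2|a|$, where $c_2$ depends on $c_1$ but not on $H$.

Let $\Theta$ be a smooth function on the Riemann sphere with values in $[0,1]$. We take it equal to $1$ within $\delta/2$ of the poles and to $0$ at distances beyond $\delta$. Define

$$
u_0=\sum_lk_l\bar a_l\Big[\Theta(\zeta_l)\,v_l-\Theta(\eta_l)\,\frac{v_{l-1}}{q_{l-1}}\Big].
$$

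The fields $v_l$ and $-v_{l-1}/q_{l-1}$ are regular where their cutoffs are nonzero. There each changes $a_l$ at unit rate, a neighboring component at rate $O(\delta)$, and $\phi$ at a bounded rate. With $E=\sum_l[\Theta(\zeta_l)+\Theta(\eta_l)]\,|a_l|^2$ we find

$$
dS(u_0)=\tfrac12E+O\big((1+\delta|a|)\sqrt E\big),\qquad
\sum_l\bar a_l\,da_l(u_0)=O\big(E+\delta|a|\sqrt E\big),
$$

with constants independent of $c_1$ and $\delta$.

Choose $\delta\ll c_2$ and then $H$ large. For the index with the largest $|b_l|$, one of the two cutoffs equals $1$, so that $\sqrt E\ge c_2|a|/\sqrt d$ in $\mathcal U$. Hence $|dS(u_0)|\ge E/4$, and $\mathcal U$ contains no stationary point.

The field $u=e^{i\vartheta}u_0/dS(u_0)$ satisfies $dS/d\tau=e^{i\vartheta}$ and $d|a|^2/d\tau\le C_0$, with $C_0$ independent of $c_1$. For $c_1<1/(2C_0)$ its flow stays in $\mathcal U$ forever. By (12) we may also arrange that $\Omega\cap\{h\ge H\}\subset\mathcal U$.

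The components of $u_0$ are smooth functions of the $\zeta$'s multiplied by $\bar a_l$. Both $u_0$ and $dS(u_0)$ thus extend to the ambient space, with first derivatives $O(|a|)$ and $O(|a|^2)$, respectively. It follows that $u$ has derivatives $O(1/|a|)$.

In $\mathcal U$ the quantities $|a|^2$ and $h$ are comparable, and $h$ grows linearly with $\tau$. Gronwall's inequality then gives the bounds

$$
\text{volume expansion in time }\tau\ \le\ e^{C\sqrt\tau},\qquad |\omega|\le Ce^{C\sqrt h}.\tag{13}
$$

Both are outweighed by $|e^{iNS}|=e^{-Nh}$ for every $N\ge1$.

Any compact $d$-chain whose boundary lies in $\mathcal U$ can now be *completed* by attaching the infinite chain that its boundary sweeps out under $u$. The integral of $e^{iNS}\omega$ over the completion converges absolutely. It vanishes if the whole chain lies in $\mathcal U$, as one sees by letting the chain flow to infinity and using Stokes' theorem with (13).

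In particular, the integral over the completion of $\mathcal C_R$ is independent of $R$ for large $R$. It equals the integral (8). Indeed, by the coarea formula $\partial\mathcal C_R$ has volume $O(R^d)$ for a sequence $R\to\infty$, and the attached part then contributes $O(e^{-cR^2})$.

We are ready to prove (ii). The set $\mathcal P$ of stationary points in $\Omega$ is discrete and lies below the height $H$, so it is finite. We exclude the finitely many $\vartheta$ for which a ray $S_P+\tau e^{i\vartheta}$, $\tau>0$, meets $S_{P'}+2\pi\mathbb Z$ with $P,P'\in\mathcal P$. We also take $\epsilon$ so small that no point of $\mathcal P$ has a negative height as large as $\min_{\mathcal C}h$.

Around each $P\in\mathcal P$ choose a Milnor tube, i.e., the part of a small ball in which $|S-S_P|$ is very small. We take the tubes disjoint and so small that $D-Kh$ varies by less than $1/|\mathcal P|$ on each.

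We need the following local fact [15,17]. For small $\Delta>0$, let a $d$-chain in the tube have its boundary in $\{h>h(P)+\Delta/2\}$. Then, up to a boundary and a chain in that set, it is the cone swept out by an integer combination $\mathbf m_P$ of the vanishing cycles as $t$ leaves $0$ in the direction $e^{i\vartheta}$.

Start with the chain $\mathcal C_R$, with $R$ so large that its boundary lies above $H+1$. Push it upward with $Y$, slowed down above $H$ so as to be at rest above $H+1$. By compactness the chain reaches $\{h\ge h_0-\Delta\}$ in finite time, where $h_0\ge0$ is the first stationary height encountered.

For small $\Delta$, a flow line that comes sufficiently close to a stationary point of height $h_0$ cannot leave its tube before reaching $h_0+\Delta$. Elsewhere in the slab $\Omega\cap\{|h-h_0|\le\Delta\}$, the speed $|\nabla S|$ is bounded below. After a further finite time, every point of the chain is therefore above $h_0+\Delta$ or inside a tube.

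Subdivide the chain and replace its pieces in the tubes by cones. Continue each cone along $Y$ up to the height $H+1$. This is possible because the flow lines stay in $\Omega$ and, by our choice of $\vartheta$, cannot end at another stationary point. After these truncated thimbles have been subtracted, the remaining chain lies above $h_0$.

We repeat the procedure at the next stationary height. Each step raises the index $p$ of the region $\Omega_p$ containing the chain by at most $1/|\mathcal P|$. Thus the chain and all the tubes it meets remain in $\Omega$.

After finitely many steps, $\mathcal C_R$ is expressed, up to a boundary, as a sum of truncated thimbles and a chain in $\mathcal U$. Completing all chains removes the last of these from the integral. Slicing each completed thimble by the level sets of $S$ gives (4). Nothing in the construction involves $N$.

The same transport applies to every vanishing cycle of a contributing point and to all directions near $\vartheta$. It produces compact cycles that depend continuously on $t$, so their periods continue $\mathbf B_P$ holomorphically to a sector. The bound on $\mathbf B_P$ follows from (13), since $\omega/dS$ is the contraction of $\omega$ with the bounded field $e^{-i\vartheta}u$. This proves (ii).

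To recover (1), suppose first that $\lambda^2\ne1$ at $P$. The $a_l$ are then local coordinates, and $\partial S/\partial a_l=(a_l-k_lz_l)/2k_l$, with $z_l$ evaluated for the axis $\mathbf X$ of $g$. We compute in two ways the Jacobian of the equations stating that $g$ fixes $\mathbf X$ and that $a_l-k_lz_l=0$.

Since $z_l$ depends only on $\mathbf X$ and $a_1,\dots,a_{l-1}$, eliminating $a$ first gives $\det(M_P-1)=2-\mathrm{tr}\,M_P$. Eliminating $\mathbf X$ first gives $(\lambda^2-1)(\lambda^{-2}-1)\det S''\prod_l2k_l$. Thus

$$
\mathrm{tr}\,M_P-2=(\lambda-\lambda^{-1})^2\,\det S''\,\prod_l2k_l .\tag{14}
$$

So $\mu=1$ precisely when $\mathrm{tr}\,M_P\ne2$. The Gaussian term of the thimble integral, including the prefactor in (4), is then $\pm(\mathrm{tr}\,M_P-2)^{-1/2}e^{iNS_P}$.

For a real $P$ the integer $m_P$ is the intersection number of $\mathcal C$ with the small disc of flow lines that enter $P$ from below. As $\epsilon\to0$, the contour lies in $h\ge0$ and is real near $P$. It meets that disc transversally and only at $P$. Hence $m_P=\pm1$, with the sign that reproduces the real stationary-phase integral and its Maslov phase.

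If $\lambda^2=1$, we insert into $W_1$ a small rotation about $\mathbf X$ itself. This keeps the orbit in place and changes $\lambda$. The amplitude varies continuously and the intersection number is unchanged, so the same conclusions hold in the limit. This proves (iii).

Finally we turn (4) into a convergent series, using conformal mapping of the Borel plane; its convergence was studied in another setting by Caprini and Fischer [21]. Put $t=\tau e^{i\vartheta}$. By (3) and (ii), $\mathbf f=t^{-L}\mathbf B_P$ is holomorphic in a sector $|\arg(1+\tau/\tau_0)|<\pi/2\gamma$, for small $\tau_0$ and large $\gamma$. It is bounded there by $Ce^{C\sqrt{|\tau|}}$. The variable

$$
w=\frac{(1+\tau/\tau_0)^\gamma-1}{(1+\tau/\tau_0)^\gamma+1}
$$

maps this sector onto the unit disc, with $w=0$ at $\tau=0$. In the expansion $\mathbf f=\sum_r\mathbf c_rw^r$, each $\mathbf c_r$ is therefore a linear combination of $\mathbf f_0,\dots,\mathbf f_r$.

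In the disc we have $|\mathbf f|\le C\exp[C(1-|w|)^{-1/2\gamma}]$. Cauchy's estimate on the circle $1-|w|=\frac12r^{-2\gamma/(2\gamma+1)}$ gives

$$
|\mathbf c_r|\le C\exp\big(Cr^{1/(2\gamma+1)}\big).
$$

On the ray of integration, $0\le w\le\exp[-2(1+\tau/\tau_0)^{-\gamma}]$ and $|e^{iNt}|\le e^{-\tau/2}$. Since $2r(1+\tau/\tau_0)^{-\gamma}+\tau/4\ge cr^{1/(\gamma+1)}$, we obtain

$$
\int_0^\infty\big|t^Lw^re^{iNt}\big|\,d\tau\le C\exp\big(-cr^{1/(\gamma+1)}\big).
$$

This decay is faster than the growth of the coefficients. We may thus integrate term by term and arrive at the absolutely convergent trace formula

$$
\mathrm{tr}\,F^n=\kappa N^{d/2}\sum_Pe^{iNS_P}\sum_{r=0}^\infty\mathbf m_P\cdot\Big(\int_0^{\infty e^{i\vartheta}}t^{L_P}w^re^{iNt}\,dt\Big)\mathbf c_{P,r}.\tag{15}
$$

Truncation at order $r$ leaves an error of at most $CN^{d/2}\exp(-cr^{1/(\gamma+1)})$.

The spectrum now follows as in Ref. [5]. Newton's formulae give half of the coefficients of the secular polynomial from the traces with $n\le N/2$. Unitarity gives the other half, using $\det F=\exp[-\frac i3j(j+1)\sum k_l]$, where the sum extends over one period.

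For fixed $j$, an error $\varepsilon$ in these finitely many traces causes an error $O(\varepsilon)$ in the coefficients. The suitably matched roots, and hence their phases, are then in error by $O(\varepsilon^{1/N})$ [22]. This bound also holds at level crossings, and together with (15) it proves (iv).

Some limitations remain. The integers $\mathbf m_P$ of the ghosts are determined by the classical flow but are not given in closed form. Our constants are not explicit, and we claim no uniformity of the convergence rate as a bifurcation is approached. We also have no bound on how the necessary number of orbits and the order $r$ grow with $j$.

In conclusion, every quasienergy of the kicked top can be obtained to arbitrary accuracy, for any $j$, from the local expansions around finitely many periodic orbits and their integer weights. Real orbits, ghosts, and orbits exactly at a bifurcation all enter the single identity (4). The error of a few percent found in Ref. [5] for $j\le3$ is thereby replaced by one that provably tends to zero with the order of the expansion.

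---

[1] M. C. Gutzwiller, J. Math. Phys. **12**, 343 (1971).

[2] M. Tabor, Physica D **6**, 195 (1983); M. Kuś, F. Haake, and B. Eckhardt, Z. Phys. B **92**, 221 (1993).

[3] A. M. Ozorio de Almeida and J. H. Hannay, J. Phys. A **20**, 5873 (1987); H. Schomerus and M. Sieber, J. Phys. A **30**, 4537 (1997).

[4] M. Kuś, F. Haake, and D. Delande, Phys. Rev. Lett. **71**, 2167 (1993).

[5] H. Schomerus and F. Haake, Phys. Rev. Lett. **79**, 1022 (1997); chao-dyn/9703016.

[6] H. Schomerus, J. Phys. A **31**, 4167 (1998); T. Bartsch, J. Main, and G. Wunner, chao-dyn/9908019.

[7] J. Main and G. Wunner, Phys. Rev. Lett. **82**, 3038 (1999).

[8] R. Balian and C. Bloch, Ann. Phys. (N.Y.) **85**, 514 (1974).

[9] P. A. Boasman and J. P. Keating, Proc. R. Soc. Lond. A **449**, 629 (1995).

[10] C. Song, arXiv:2411.10691.

[11] T. Fujimori, S. Kamata, T. Misumi, M. Nitta, and N. Sakai, arXiv:2205.07436.

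[12] S. Li, Y. Li, and X. Tang, arXiv:2606.21909.

[13] F. Pham, Proc. Symp. Pure Math. **40**, Part 2, 319 (1983); E. Delabaere and C. J. Howls, Duke Math. J. **112**, 199 (2002).

[14] M. Kontsevich and Y. Soibelman, arXiv:2005.10651 and arXiv:2402.07343.

[15] J. Milnor, *Singular Points of Complex Hypersurfaces* (Princeton University Press, Princeton, 1968).

[16] B. Malgrange, Ann. Sci. École Norm. Sup. **7**, 405 (1974).

[17] V. I. Arnold, S. M. Gusein-Zade, and A. N. Varchenko, *Singularities of Differentiable Maps*, Vol. II (Birkhäuser, Boston, 1988), Chaps. 2, 10, and 11.

[18] V. Galitski, arXiv:1012.2873; M. Ringel and V. Gritsev, arXiv:1307.2287.

[19] L. van den Dries and C. Miller, Duke Math. J. **84**, 497 (1996); Y. Yomdin and G. Comte, *Tame Geometry with Application in Smooth Analysis* (Springer, Berlin, 2004).

[20] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, Princeton, 1982).

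[21] I. Caprini and J. Fischer, Phys. Rev. D **62**, 054007 (2000).

[22] A. M. Ostrowski, *Solution of Equations and Systems of Equations* (Academic, New York, 1966), Appendix A.
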